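\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}

\def\TSG{{\mathrm{TSG}}}
\def\SO{{\mathrm{SO}}}
\def\GL{{\mathrm{GL}}}
\def\End{{\mathrm{End}}}
\def\lk{{\mathrm{lk}}}
\def\aug{{\mathrm{aug}}}
\def\supp{{\mathrm{supp}}}
\def\diag{{\mathrm{diag}}}
\def\Z{{\mathbb{Z}}}
\def\Q{{\mathbb{Q}}}
\def\cO{{\mathcal{O}}}
\def\cL{{\mathcal{L}}}

\begin{document}

\title{Finite Symmetry Groups of Homology $3$-Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which finite groups act on integral homology 3-spheres
preserving orientation, among all groups whose center has odd order
and all groups whose order is not divisible by 8. Apart from the
subgroups of $\SO(4)$ there is a single family, and a member of this
family acts if and only if a certain ideal in an integral group ring
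has a symmetric generator. Infinitely many members act and infinitely
many do not, and the answer involves quartic residues. We also show
that those which act are topological symmetry groups of graphs in
homology spheres.
\end{abstract}

\maketitle

\section{Introduction}

The symmetries of an embedded graph are constrained by the space
around it. Motivated by flexible molecules, Simon \cite{Si} defined
the {\it topological symmetry group} of a graph $\Gamma$ in $S^3$. For
a graph in any 3-manifold $M$, this group $\TSG(\Gamma,M)$ consists of
the automorphisms of $\Gamma$ that extend to homeomorphisms of $M$.
Those with an orientation preserving extension form the subgroup
$\TSG_+(\Gamma,M)$. Flapan and Tamvakis \cite{FT} showed that each
closed, orientable, irreducible 3-manifold fails to realize some
alternating group in this way, while the hyperbolic rational homology
spheres together realize every finite group. The first result uses
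Zimmermann's theorem that $A_5$ is the only non-abelian simple group
acting on an integral homology 3-sphere \cite{Z1,MZ2}. The second uses
the theorem of Cooper and Long that every finite group acts freely on
a rational homology 3-sphere \cite{CL}. Here we take up the question
behind this contrast: which finite groups act on integral homology
3-spheres?

By a {\it homology sphere} we shall mean a closed 3-manifold with the
integral homology of $S^3$. All actions are smooth, faithful, and
orientation preserving, but need not be free. The finite groups that
act on $S^3$ are the subgroups of $\SO(4)$ (see \cite{DL}). For
homology spheres the list is longer. Milnor \cite{Mi1} singled out
groups $Q(8a,b,c)$, with quaternion Sylow 2-subgroups, as candidates
for free actions, and by work of Milgram \cite{Mg} and Madsen \cite{Ma}
some of them occur and others do not. For actions with fixed points,
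Reni \cite{Re} restricted the composition factors, and Zimmermann
\cite{Z2} determined the non-solvable groups up to two undecided
families. In \cite{Z3} he asked whether any non-orthogonal groups occur
other than Milnor's. The general classification is recorded as open
in \cite{FM}.

We solve this problem for all groups without a central involution, and
for all groups of order not divisible by 8. Let $a_1,a_2,a_3>1$ be
pairwise coprime odd integers, let $C_i=\langle g_i\rangle$ be cyclic
of order $a_i$, and let $C=C_1\times C_2\times C_3$. Let
$V=\{1,t_1,t_2,t_3\}$ be a four-group, and define
\[
G(a_1,a_2,a_3)=C\rtimes V,
\]
where $t_i$ centralizes $C_i$ and inverts the other two factors. This
group has trivial center and order $4a_1a_2a_3$. By considering the
orbits of $V$ and complex conjugation on the characters of $C$, one
sees that its faithful real representations have dimension at least 6.
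Let $\Sigma\cong(\Z/2)^3$ be the group of automorphisms of $C$
generated by the inversions of the individual factors, and let $I$ be
the augmentation ideal of $\Z[C]$. The ideal $I^2$ is principal. We
say that $(a_1,a_2,a_3)$ is {\it admissible} if $I^2$ has a generator
fixed by $\Sigma$.

\begin{thm}
\label{main}
Let $G$ be a finite group whose center has odd order, or whose order is
not divisible by $8$. Then $G$ acts on a homology sphere if and only if
it is isomorphic either to a subgroup of $\SO(4)$ or to
$G(a_1,a_2,a_3)$ for an admissible triple $(a_1,a_2,a_3)$.
\end{thm}

The groups not covered have both a central involution and order
divisible by 8. They include Milnor's groups, and we do not classify
them. The groups $G(a_1,a_2,a_3)$ themselves are not new: they are
subgroups of the central products left undecided in \cite{Z2} and
discussed further in \cite{Z3}. Our next result shows that some of them
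act and others do not.

\begin{thm}
\label{arith}
Let $a$, $b$, $c$ be distinct odd primes with $a\equiv c\equiv 3\pmod 4$.
\begin{enumerate}
\item If $b\equiv 3\pmod 4$, then $G(a,b,c)$ acts on no homology sphere.
\item If $b\equiv 5\pmod 8$ and $G(a,b,c)$ acts on a homology sphere,
then $a$ is a square and $ac$ is a fourth power modulo $b$. These two
conditions are also sufficient, provided that $b$ generates both
$(\Z/a)^\times/\{\pm1\}$ and $(\Z/c)^\times/\{\pm1\}$.
\end{enumerate}
\end{thm}

For example, $3\equiv 15^2$ and $33\equiv 5^4$ modulo 37, while 21 is
not a fourth power modulo 37. Thus $G(3,37,11)$, of order 4884, acts on
a homology sphere and $G(3,37,7)$ does not. For a prime
$b\equiv 37\pmod{264}$, the group $G(3,b,11)$ acts if and only if 33 is
a fourth power modulo $b$. By the Chebotarev density theorem this holds
for half of these primes, and it is not a congruence condition on $b$.
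In particular, the question from \cite{Z3} is answered by infinitely
many groups which are not orthogonal and contain no quaternion
subgroup at all.

Returning to graphs, recall from \cite{FNPT} and \cite{DL} that
$\TSG_+(\Gamma,S^3)$ is isomorphic to a subgroup of $\SO(4)$ whenever
$\Gamma$ is 3-connected. Our groups behave differently.

\begin{thm}
\label{graphs}
For every admissible triple there is a subdivision $\Gamma$ of a
$3$-connected graph, embedded in a homology sphere $M$, such that
$\TSG(\Gamma,M)=\TSG_+(\Gamma,M)\cong G(a_1,a_2,a_3)$. No subdivision
$\Lambda$ of a $3$-connected graph embedded in $S^3$ has
$\TSG_+(\Lambda,S^3)$ isomorphic to this group.
\end{thm}

Our restrictions on the structure of $G$ use the Smith theoretic
methods of \cite{Re,MZ1,Z2}. The idea of killing homology by surgery on
free orbits of knots is taken from \cite{CL}. The passage from $p$-adic
to integral hermitian forms follows the pattern of Wall \cite{Wa}, and
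the role of Reidemeister torsion parallels its role in \cite{Mg,Ma}.
The extra moves supplied by involutions with fixed points have a high
dimensional analogue in the work of Bak and Morimoto \cite{BM}. The main
new ingredient is a starting manifold, built from the Borromean rings,
for which all of the $p$-adic problems can be solved explicitly and
with the same determinant.

\section{Proof of Theorem \ref{main}}

We write $\Z_p$ for the $p$-adic integers and $D_m$ for the dihedral
group of order $2m$. Indices $i,j,k$ are read modulo 3, and when they
appear together they are distinct. We first collect some standard
facts.

\begin{lemma}
\label{smith}
Let a finite group $G$ act on a homology sphere $M$.
\begin{enumerate}
\item[(a)] The fixed point set of a subgroup of prime order is empty or
a circle, called its {\it axis}. For $p$ odd, a subgroup $(\Z/p)^2$ has
exactly two subgroups of order $p$ with an axis, and these axes are
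disjoint. A four-group contains at most one involution without an axis,
and if it contains none then it has a fixed point.
\item[(b)] Suppose that $H\leq G$ leaves a smooth circle $K$ invariant,
and let $H_0\leq H$ be the subgroup preserving the orientation of $K$.
Then $H_0$ is abelian of rank at most $2$, each element of $H-H_0$ is an
involution inverting $H_0$, and $H$ embeds in $\SO(4)$.
\item[(c)] If a cyclic subgroup $F$ of odd order acts freely, then its
normalizer acts on each Sylow subgroup of $F$ by $\pm1$.
\item[(d)] An involution without an axis is central in $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from Smith theory and Borel's dimension formula
\cite[XIII.2.3]{Bo}, since point stabilizers embed in $\SO(3)$.

In (b), $H_0$ acts freely on the boundary torus of a tubular
neighborhood of $K$, preserving orientation, so it is a quotient of
$\Z^2$. An element of $H-H_0$ fixes a point of $K$ and is a half turn
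there. Hence all such elements are involutions, and so they invert
$H_0$. Thus $H$ embeds in the group of isometries of $\mathbb{C}^2$
generated by the diagonal unitary matrices and complex conjugation.

In (c), the normalizer preserves the non-singular linking form on
$H_1(M/F)\cong F$. So it acts by exponents $e$ with
$e^2\equiv1\pmod{|F|}$.

For (d) it suffices to show that there cannot be two distinct
involutions $s,t$ without axes. Suppose first that $st$ has even order,
and let $z$ be the involution in $\langle st\rangle$. By (a) applied to
$\langle s,z\rangle$, the element $z$ has an axis. Both $s$ and $t$ act
freely on this axis, so they commute by (b), contrary to (a). Hence $st$
has odd order, and $s$ inverts a subgroup $A$ of odd prime order. If $A$
had an axis, then $s$ would centralize $A$ by (b). So the dihedral group
$A\langle s\rangle$ acts freely, contrary to Milnor's theorem
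\cite{Mi1}.
\end{proof}

\begin{prop}
\label{structure}
Let a finite group $G$ act on a homology sphere $M$. Suppose that every
involution has an axis, or that $8$ does not divide $|G|$. Then $G$ is
isomorphic to a subgroup of $\SO(4)$ or to some $G(a_1,a_2,a_3)$.
\end{prop}

\begin{proof}
By Lemma \ref{smith}(b) we may assume that $G$ leaves no circle
invariant. In particular, no normal subgroup of prime order has an axis.
For odd $m$ and $n$, the maps
\begin{equation}
\label{quat}
x\mapsto e^{2\pi \mathbf{i}/m}x,\qquad x\mapsto xe^{2\pi \mathbf{i}/n},\qquad
x\mapsto \mathbf{j}x\mathbf{i},\qquad x\mapsto \mathbf{i}x\mathbf{j}
\end{equation}
of the unit quaternions generate a copy of $D_m\times D_n$ in $\SO(4)$.

We begin with a remark about an abelian normal subgroup $F$ of odd
order. If $F$ is cyclic, then it acts freely. Otherwise $F$ contains a
subgroup $E\cong(\Z/p)^2$, and preserves its two axes $K_1$ and $K_2$.
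Then $F$ has rank 2, so $E$ is normal in $G$, and some $t\in G$
interchanges $K_1$ and $K_2$. Any subgroup $(\Z/r)^2$ of $F$ acts on each
$K_i$ through a cyclic group. Hence $K_1$ and $K_2$ are the axes of two
of its subgroups. As $t$ interchanges these, it does not act on
$(\Z/r)^2$ by $\pm1$. Therefore:

\smallskip
\noindent $(\dagger)$ If $t^2$ centralizes $F$, then $F=F_+\times F_-$,
where $t$ acts on $F_\pm$ by $\pm1$ and both factors are cyclic.
\smallskip

\noindent{\bf Case 1:} Every involution has an axis.
\smallskip

Two distinct commuting involutions have a common fixed point, where each
reverses the axis of the other. Apply Lemma \ref{smith}(b) to the
centralizer of an involution. We find that the Sylow 2-subgroups of $G$
are cyclic or dihedral, and that every four-group is its own
centralizer. Let $F$ be the Fitting subgroup of $G$.

Suppose that $F$ has even order. Its Sylow 2-subgroup $W$ has no
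characteristic subgroup of order 2, so $W$ is a four-group. Then $G/W$
embeds in $\mathrm{Aut}(W)\cong S_3$ and fixes no involution of $W$.
Thus $G\cong A_4$ or $S_4$.

Suppose that $F=1$. A minimal normal subgroup is a product of copies of
$A_5$ by \cite{Z1,MZ2}. Since four-groups are self-centralizing, there
is just one copy and $G\cong A_5$ or $S_5$. By Lemma \ref{smith}(b) and
(c), the subgroup $\Z/5\rtimes\Z/4$ of $S_5$ cannot act. So $G\cong A_5$.

We may now assume that $F\neq1$ has odd order. A non-cyclic Sylow
subgroup of $F$ has a normal subgroup $(\Z/p)^2$, and preserves each of
its axes. So $F$ is abelian by Lemma \ref{smith}(b). The centralizer of
$F$ contains no four-group. Hence it has cyclic Sylow 2-subgroups, and
is solvable by the theorems of Burnside and Feit--Thompson. Its Fitting
subgroup is $F$, so it equals $F$.

If $F$ is cyclic, then $G/F$ is an elementary abelian 2-group by Lemma
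\ref{smith}(c). Thus $G=F\rtimes P$ with $P$ elementary abelian of order
at most 4. If $|P|\leq2$, then $G$ embeds in some $D_m\times D_n$. If
$|P|=4$, then $F$ is the product of the eigenspaces of the three
non-trivial characters of $P$, because $P$ is self-centralizing. So $G$
is some $G(a_1,a_2,a_3)$ or, if an eigenspace is trivial, some
$D_m\times D_n$.

If $F$ is not cyclic, let $E$, $K_1$ and $K_2$ be as above. The
stabilizer of $K_1$ has index 2 in $G$. Its subgroup preserving the
orientation of $K_1$ is abelian and contains $F$, so it equals $F$. Thus
$G=F\rtimes P$ with $|P|=2$ or 4.

We claim that $\lk(K_1,K_2)\neq0$. Let $A\leq E$ have axis $K_2$. Since
$A$ has fixed points, $\pi_1(M)\to\pi_1(M/A)$ is onto, and $M/A$ is a
homology sphere. The image of $K_1$ has connected preimage in the
$p$-fold cyclic branched cover $M\to M/A$. Hence its linking number with
the image of $K_2$ is prime to $p$. This number equals $\lk(K_1,K_2)$,
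which proves the claim.

If $P$ were cyclic of order 4, a generator would take the oriented pair
$(K_1,K_2)$ to $(K_2,-K_1)$ for suitable orientations, forcing the
linking number to vanish. So $P$ is generated by an involution $t$
interchanging the axes and possibly a commuting involution that inverts
$F$. By $(\dagger)$, $G$ embeds in some $D_m\times D_n$.

\smallskip
\noindent{\bf Case 2:} Some involution $z$ has no axis, and $8$ does not
divide $|G|$.
\smallskip

Since $z$ is central, Burnside's transfer theorem gives
$G=F\rtimes P$, where $F$ has odd order and $P$ is a Sylow 2-subgroup.
The argument of Case 1, applied to $F$, shows that $F$ is abelian. The
group $P$ acts on $F$ through $P/\langle z\rangle$, which has order at
most 2. Hence $F=F_+\times F_-$ with cyclic factors, by $(\dagger)$ if
$F$ is not itself cyclic. Represent $F_-$ and $F_+$ by the first two
maps in (\ref{quat}), and $z$ by $x\mapsto-x$. If $|P|=4$, represent an
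element of $P-\langle z\rangle$ by $x\mapsto\mathbf{j}x$ or
$x\mapsto\mathbf{j}x\mathbf{i}$, according as its order is 4 or 2. This
embeds $G$ in $\SO(4)$.
\end{proof}

For the rest of this section, $G=G(a_1,a_2,a_3)$.

\begin{lemma}
\label{torsion}
If $G$ acts on a homology sphere $M$, then $(a_1,a_2,a_3)$ is admissible.
\end{lemma}

\begin{proof}
Since $G$ has no abelian subgroup of index at most 2, it leaves no circle
invariant. So $C$ acts freely. Let $g$ generate $C$, and let $\nu$ be the
sum of the elements of $C$. The chain complex of $M$ over $\Z[C]$ is
chain homotopy equivalent to that of the lens space with the same
$k$-invariant. Therefore the Reidemeister torsion of $M/C$ over
$\Q[C]/(\nu)$, with the convention of \cite{Mi3}, is represented by
\[
u=(g-1)(g^r-1)w,
\]
where $r$ is prime to $|C|$ and $w$ is a unit of $\Z[C]$. This element
generates $I^2$. The torsion is defined up to multiplication by $\pm C$,
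and $I$ injects into $\Q[C]/(\nu)$.

The group $\Sigma$ is generated by $V$ and the inversion of $C$. The
torsion is invariant under $V$, which acts on $M/C$ by diffeomorphisms.
It is invariant under inversion by the duality theorem \cite{Mi2}. Thus
$\sigma(u)=\pm c_\sigma u$ for each $\sigma\in\Sigma$, with
$c_\sigma\in C$. Now $u$ generates $I^2/I^3\cong\Z/|C|$, on which $C$ acts
trivially and $g\mapsto g^e$ acts by $e^2$. So $\Sigma$ acts trivially on
this quotient, and all of the signs are positive. Then
$\sigma\mapsto c_\sigma$ is a 1-cocycle. Since $|C|$ is odd, it is a
coboundary, and some $cu$ with $c\in C$ is fixed by $\Sigma$.
\end{proof}

We shall prove the converse by surgery. A matrix over $\Q[G]$ is
{\it hermitian} if it equals its conjugate transpose $B^*$ with respect
to $g\mapsto g^{-1}$. It is {\it integral} if its entries lie in
$\Z[G]$. We use the same words for $\Q_p[G]$ and $\Z_p[G]$.

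Suppose that $G$ acts on a rational homology sphere $M$. A {\it free
link} consists of oriented framed knots $K_1,\dots,K_n$ and their
translates, where all of the knots $gK_l$ are pairwise disjoint. Its
{\it linking matrix} is the hermitian matrix
\[
\cL_{lm}=\sum_{g\in G}\lk(K_l,gK_m)\,g,
\]
with self-linking numbers given by the framings. Identify $gK_m$ with
$e_mg^{-1}\in\Z[G]^n$. Then multiplication by $\cL$ is the ordinary
linking matrix of the whole link. By general position there is a free
link whose components generate $H_1(M)$. For such a link, the
non-singularity of the linking form gives
\begin{equation}
\label{present}
H_1(M)\cong \Z[G]^n/\{r\in\Z[G]^n : \cL r\in\Z[G]^n\}.
\end{equation}

\begin{lemma}
\label{surgery}
Suppose that $G$ acts on a rational homology sphere $M$, that $C$ acts
freely, and that $V$ has a fixed point. Let $\cL$ be the linking matrix
of a free link which generates $H_1(M)$. If there is an invertible
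hermitian matrix $B$ over $\Q[G]$ such that $B-\cL$ and $B^{-1}$ are
integral, then $G$ acts on a homology sphere.
\end{lemma}

\begin{proof}
We first change the linking matrix to $B$ without changing the homology
classes of the components. The integral hermitian matrices are generated
additively by matrices of two kinds. The first kind has entries $g$ and
$g^{-1}$ in a symmetric pair of off-diagonal positions. The second has a
single diagonal entry, equal to 1, to $g+g^{-1}$ with $g^2\neq1$, or to
an involution $t$. We show that each can be added or subtracted,
performing every move equivariantly.

The entry 1 is a change of framing. The points with trivial stabilizer
form a connected set. So we can push a finger of $K_l$ along a generic
arc until it clasps $gK_m$, with either sign. This gives all of the
remaining generators except $t$.

Every involution $t$ is conjugate into $V$, and point stabilizers embed
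in $V$. So $t$ fixes a point whose stabilizer is $\langle t\rangle$. Choose
coordinates there with $t(x,y,z)=(-x,-y,z)$. Push a finger of $K_l$ to this
point so that it contains a segment of the line
$\{(s,\tau,\tau):\tau\in\mathbb{R}\}$, where $s\neq0$ is small and of
either sign. Now move the segment so that $s$ changes sign. It crosses
its image under $t$ exactly once. Thus $\cL_{ll}$ changes by $\pm t$, with
either sign available, and nothing else changes.

We may therefore assume that $\cL=B$. By (\ref{present}),
$H_1(M)\cong\Z[G]^n/B^{-1}\Z[G]^n$. So $|H_1(M)|=|\det B|^{-1}$, where
the determinant is taken over $\Q$. Surgery on the link gives a manifold
with a $G$-action whose first homology has order $|H_1(M)|\,|\det B|=1$.
\end{proof}

Next we describe $\Q[G]$. For a character $\chi$ of $C$, let
$\supp(\chi)=\{i:\chi(g_i)\neq1\}$. The group $V$ acts on the cyclotomic
field $\Q(\chi)$ by Galois automorphisms. Let $E$ be the fixed field. Then
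$\Q[G]$ is the product, over the Galois classes of characters $\chi$, of
the algebras $\Q(\chi)\rtimes V$. There are three types.
\begin{itemize}
\item If $|\supp(\chi)|\geq2$, the algebra is $\End_E(\Q(\chi))$. This
gives a representation $\rho_\chi$ of degree 4, whose restriction to $V$
is regular. The field $E$ is totally real if $|\supp(\chi)|=2$, and is a
CM field otherwise.
\item If $\supp(\chi)=\{i\}$, then $E$ is totally real and the algebra is
a product of two copies of $\End_E(\Q(\chi))$. This gives representations
$\rho^\pm_\chi$ of degree 2, in which $t_i$ acts by $\pm1$ and $t_{i+1}$
acts by complex conjugation.
\item If $\chi=1$, we get the characters
$1,\varepsilon_1,\varepsilon_2,\varepsilon_3$ of $V$, where
$\varepsilon_i$ has kernel $\langle t_i\rangle$.
\end{itemize}
Note that $\rho_\chi^+|V=1+\varepsilon_i$ and
$\rho_\chi^-|V=\varepsilon_j+\varepsilon_k$. In every case, $g\mapsto g^{-1}$
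is the adjoint for the form $\mathrm{Tr}_{\Q(\chi)/E}(\bar xy)$. So a
hermitian $n\times n$ matrix $B$ amounts to one hermitian form on
$\Q(\chi)^n$ over $E$ for each representation $\rho$ in this list. The
form is symmetric when $E$ is real. We write $\det_\rho B$ for the
determinant of $\rho(B)$ over $E$.

\begin{lemma}
\label{global}
Let $\cL$ be a hermitian matrix over $\Q[G]$ of size $n\geq3$. For each
$\rho$, let $d_\rho$ be a non-zero real element of its field $E$. Suppose
that for every prime $p$ there is an invertible hermitian matrix $B_p$
over $\Q_p[G]$ such that $B_p-\cL$ and $B_p^{-1}$ are integral, and
$\det_\rho B_p^{-1}=d_\rho$ for all $\rho$. Then there is an invertible
hermitian matrix $B$ over $\Q[G]$ such that $B-\cL$ and $B^{-1}$ are
integral.
\end{lemma}

\begin{proof}
We first find a hermitian $B_0$ over $\Q[G]$ with
$\det_\rho B_0^{-1}=d_\rho$ whose forms are isometric to those of $B_p$ at
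all finite places. If $E$ is a CM field, any form with this determinant
will do, since local hermitian forms are classified by rank and
determinant \cite[Ch.~10]{Sc}.

Suppose that $E$ is real. The $B_p$ give a quadratic space at every
finite place, all with the same global determinant. Almost all of them
are unimodular, because $\cL$ is integral at almost all primes. At each
real place choose a space with the right sign of determinant, of negative
index 0 or 1. The dimension is at least 3, so we may raise the index by
2 at one real place. This preserves the sign and reverses the Hasse
invariant. Hence we can arrange that the product of all Hasse invariants
is 1. By \cite[72:1]{OM} there is then a global space with these
completions. A change of basis makes its determinant exactly as required.

Thus $B_p=h_p^*B_0h_p$ for some $h_p\in\GL_n(\Q_p[G])$, and each
$w=\det_\rho h_p$ satisfies $w\bar w=1$. Composing with an isometry that
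rescales one vector of an orthogonal basis, we may assume that $h_p$ lies
in the group $\mathbf{S}$ on which every $\det_\rho$ is 1. This group is a
product of special linear groups over number fields. By strong
approximation \cite[Thm.~7.12]{PR}, $\mathbf{S}(\Q)$ is dense in its group
of finite adelic points.

Let $\mathcal{P}$ be the finite set of primes at which one of $\cL$, $B_0$,
$B_0^{-1}$ is not integral. Choose $\gamma\in\mathbf{S}(\Q)$ such that
$\gamma\in\GL_n(\Z_p[G])$ for $p\notin\mathcal{P}$, and such that
$k_p=h_p^{-1}\gamma$ is very close to 1 for $p\in\mathcal{P}$. Put
$B=\gamma^*B_0\gamma$. For $p\notin\mathcal{P}$, the matrices $B$, $B^{-1}$
and $\cL$ are integral at $p$. For $p\in\mathcal{P}$, the matrix
$B=k_p^*B_pk_p$ is close to $B_p$, so $B-\cL$ and $B^{-1}$ are again integral
at $p$.
\end{proof}

\begin{prop}
\label{exist}
If $(a_1,a_2,a_3)$ is admissible, then $G$ acts on a homology sphere.
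\end{prop}

\begin{proof}
Let $u$ be a $\Sigma$-invariant generator of $I^2$, and put
$a=a_1a_2a_3$. We construct a rational homology sphere with a $G$-action,
and use $u$ to verify the hypotheses of Lemma \ref{global}. There are
five steps.

\smallskip
\noindent{\bf Step 1:} We choose integers $q_i$ and elements
$\delta,\omega_i\in\Z[C]$.
\smallskip

Let $\nu_i$ be the sum of the elements of $C_i$, and let
$x_i=g_i+g_i^{-1}-2$. For $w\in\Z[C]$, let $w^{(i)}\in\Z[C_i]\subset\Z[C]$ be
its image under the projection $C\to C_i$. Then $u^{(i)}$ generates the
ideal $x_i\Z[C_i]$, and the annihilator of $x_i$ in $\Z[C_i]$ is $\Z\nu_i$.
So $u^{(i)}=x_iv_i$, where $v_i$ is a unit modulo $\nu_i$. In particular,
its augmentation $\aug(v_i)$ is prime to $a_i$. Inversion changes $v_i$ by
a multiple of $\nu_i$ with augmentation zero, so it fixes $v_i$.

Choose positive {\it even} integers $q_i$ such that
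\begin{equation}
\label{qs}
q_i\,a_ja_k\,\aug(v_i)\equiv1\pmod{a_i},\qquad 2q_i\equiv a_i\pmod{a_ja_k}.
\end{equation}
Each $q_i$ is prime to $a$. Let $f_i=a_ja_k+q_jq_kx_i$, and for $\chi\neq1$
define
\[
m(\chi)=\begin{cases}
1&\text{if }\supp(\chi)=\{1,2,3\},\\
q_i&\text{if }\supp(\chi)=\{j,k\},\\
\chi(f_i)&\text{if }\supp(\chi)=\{i\}.
\end{cases}
\]
We claim that $m(\chi)$ is prime to $a$. Only the last case needs
checking. Modulo $a_ja_k$ we have $f_i\equiv q_jq_kx_i$, and $\chi(x_i)$
divides a power of $a_i$. Modulo $a_i$ we have
$f_i\equiv q_jq_kg_i^{-1}(1+g_i)^2$ by (\ref{qs}), and $1+\chi(g_i)$ is a
unit. This proves the claim. Note also that $f_i\equiv1\pmod2$.

Let $s_i=g_i^{q_i-1}+g_i^{q_i-3}+\dots+g_i^{1-q_i}$. This element is fixed
by $\Sigma$, has augmentation $q_i$, and is a unit of $\Z[C_i]/(\nu_i)$.
Define
\[
\delta=s_1s_2s_3\,u+\sum_{i=1}^3s_iv_i\,\nu_j\nu_k-r\,\nu_1\nu_2\nu_3 .
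\]
By (\ref{qs}), the middle sum has augmentation congruent to 1 modulo $a$.
So we can choose $r\in\Z$ with $\aug(\delta)=1$. The element $\delta$ is
fixed by $\Sigma$.

If $|\supp(\chi)|\geq2$, then the order of $\chi$ is not a prime power. So
$\chi(u)$ is a unit, and $\chi(\delta)=\chi(s_1s_2s_3u)$. If
$\supp(\chi)=\{i\}$, then $\chi(\delta)=\chi(s_iv_if_i)$. Thus
\begin{equation}
\label{delta}
\chi(\delta)=(\text{a unit of }\Z[\chi])\cdot m(\chi)\quad\text{for all }\chi\neq1.
\end{equation}
In particular, $\delta$ is a unit of $\Z_p[C]$ for every $p$ dividing $a$.

Let $\phi$ be the automorphism $g_i\mapsto g_i^2$ of $\Z[C_i]$, so that
$\phi(w)\equiv w^2\pmod 2$. The unit $\phi^{-1}(s_iv_i)/(s_iv_i)$ of
$\Z[C_i]/(\nu_i)$ has augmentation 1 modulo $a_i$. Hence it lifts uniquely
to a unit $\omega_i$ of $\Z[C_i]$ with augmentation 1, and $\omega_i$ is
fixed by $\Sigma$. Modulo 2 and $\nu_i$ we have
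$\omega_i^2\equiv(s_iv_i)^{-1}$. Therefore
\begin{equation}
\label{omega}
\chi(\delta\omega_i)\equiv\chi(\omega_i)^{-1}\pmod 2
\quad\text{if }\supp(\chi)=\{i\}.
\end{equation}

\smallskip
\noindent{\bf Step 2:} We construct a manifold $M$ with a $G$-action.
\smallskip

Realize the Borromean rings as three ellipses $J_1,J_2,J_3$ centered at
the origin of $\mathbb{R}^3\subset S^3$, with $J_i$ in the coordinate
plane perpendicular to the $i$th axis. Let $t_i$ be the half turn about
the $i$th axis. It preserves the orientation of $J_i$ and reverses those
of $J_j$ and $J_k$. The Wirtinger presentation of the standard diagram
shows that the link group is generated by meridians $\mu_1,\mu_2,\mu_3$,
with longitudes
\[
\lambda_i=\mu_{i+1}^{-1}\,\mu_{i+2}\,\mu_{i+1}\,\mu_{i+2}^{-1}
\]
and defining relations $[\mu_i,\lambda_i]=1$.

Let $Y$ be the Dehn filling of the link exterior along the slopes
$\mu_i^{a_i}\lambda_i^{q_i}$. The group $V$ acts on each boundary torus by
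affine maps with linear part $\pm1$, so its action extends to $Y$. We
identify $H_1(Y)$ with $C$ by sending $\mu_i$ to $g_i$. Then $V$ acts on
$C$ as in the definition of $G$, and $V$ fixes the origin. Hence $G$ acts
on the universal abelian cover $M$ of $Y$. The subgroup $C$ acts freely,
and $V$ has a fixed point. Let $T=H_1(M)$.

\smallskip
\noindent{\bf Step 3:} We compute $T$.
\smallskip

Let $\chi\neq1$, let $p$ be a prime not dividing the order of $\chi$, and
put $R=\Z_p\otimes\Z[\chi]$. We claim that the order ideal of the twisted
homology $H_1(Y;R)$ is generated by $m(\chi)$. During this calculation we
write $g_i$ for $\chi(g_i)$, so that $g_i-1$ is zero or a unit of $R$.

Let $Z$ be the kernel of the map $R^3\to R$ given by $e_i\mapsto g_i-1$. It
is generated by the elements
\[
k_i=(g_{i+2}-1)e_{i+1}-(g_{i+1}-1)e_{i+2}.
\]
The Fox derivative of $\lambda_i$ is $g_{i+1}^{-1}k_i$. So $H_1(Y;R)$ is the
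quotient of $Z$ by the relations
\[
(g_i-1)k_i=0,\qquad \chi(\nu_i)e_i+q_i\,g_{i+1}^{-1}k_i=0\qquad(i=1,2,3).
\]
Here $\chi(\nu_i)$ is 0 if $i\in\supp(\chi)$ and is $a_i$ otherwise.

If $\supp(\chi)=\{1,2,3\}$, the quotient is zero. If $\supp(\chi)=\{2,3\}$,
then $Z$ has basis $e_1,k_1$, and the relations reduce to $e_1=0$ and
$q_1k_1=0$. If $\supp(\chi)=\{1\}$, then $Z$ has basis $e_2,e_3$, and the only
non-trivial relations are
\[
a_2e_2+q_2(g_1-1)e_3=0,\qquad -q_3g_1^{-1}(g_1-1)e_2+a_3e_3=0.
\]
Their determinant is $\chi(f_1)$. The other cases follow by cyclic
symmetry, and the claim is proved. We deduce three facts.

\smallskip
\noindent (T1) {\it If $p\nmid a$, the component of $T\otimes\Z_p$ at
$\chi\neq1$ has order ideal generated by $m(\chi)$, and the component at
$\chi=1$ is zero. In particular $T$ is finite.}
\smallskip

Indeed, $\Z_p[C]$ is the product of the rings $\Z_p\otimes\Z[\chi]$. So
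these components are the groups just computed, together with
$H_1(Y;\Z_p)=0$.

\smallskip
\noindent (T2) {\it If $p\mid a$, then $T\otimes\Z_p=0$.}
\smallskip

Let $P$ be the Sylow $p$-subgroup of $C$. The group $H_1(M/P;\Z_p)$ is the
sum of the twisted homology groups for the characters of order prime to
$p$. Since every $m(\chi)$ is prime to $p$, it equals $H_1(Y;\Z_p)=P$. A
finite $p$-group with cyclic abelianization is cyclic. So $P$ is the
largest $p$-group quotient of $\pi_1(M/P)$, and hence $H_1(M;\Z/p)=0$.

\smallskip
\noindent (T3) {\it If $p\nmid 2a$ and $\supp(\chi)=\{i\}$, then $t_i$ acts by
$-1$ on the component of $T\otimes\Z_p$ at $\chi$.}
\smallskip

The solid tori around $J_j$ and $J_k$, both before and after surgery, have
balls as their quotients by $t_i$. The image of $J_i$ in
$S^3/\langle t_i\rangle\cong S^3$ is unknotted. So $Y/\langle t_i\rangle$ is a
union of two solid tori. Its cyclic fundamental group is a quotient of
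$\pi_1(Y)$, since $t_i$ has fixed points, and so has order dividing $a$.

Put $H=C_jC_k\langle t_i\rangle$. Point stabilizers in $C_i\times H$ have order
at most 2, so $C_i$ acts freely on $M/H$, with quotient
$Y/\langle t_i\rangle$. Therefore $H_1(M/H;\Z_p)=0$. This is the subgroup of
$T\otimes\Z_p$ fixed by $H$, and (T3) follows.

\smallskip
\noindent{\bf Step 4:} We fix the determinants and find $B_p$ when $p\mid a$.
\smallskip

Choose a free link in $M$ that generates $T$, with $n\geq3$ orbits. Take the
last orbit to consist of small unknots, split from the rest and with
framing zero. The linking matrix then has the form $\cL=\cL'\oplus(0)$. Set
\[
d_\rho=\begin{cases}
\chi(\delta)&\text{if }\rho=\rho_\chi,\\
\chi(\delta\omega_i)&\text{if }\rho=\rho^-_\chi\text{ and }\supp(\chi)=\{i\},\\
\chi(\omega_i)^{-1}&\text{if }\rho=\rho^+_\chi\text{ and }\supp(\chi)=\{i\},\\
1&\text{if $\rho$ has degree 1.}
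\end{cases}
\]
These are non-zero real elements of the appropriate fields, because
$\delta$ and $\omega_i$ are fixed by $\Sigma$.

Let $p\mid a$. By (T2) and (\ref{present}), $\cL$ is integral at $p$. So it
suffices to find a hermitian unit $h\in\Z_p[G]$ with $\det_\rho h=d_\rho$ for
all $\rho$, and to put $B_p^{-1}=\diag(1,\dots,1,h)$.

Let $\xi_i=\delta^{(i)}\omega_i$. This is a $\Sigma$-invariant unit of
$\Z_p[C]$, and hence is central in $\Z_p[G]$. We have $\chi(\xi_i)=1$ whenever
$i\notin\supp(\chi)$. Since $p$ is odd, $\Z_p[V]$ contains the idempotents
$\pi_0,\pi_1,\pi_2,\pi_3$ of the characters
$1,\varepsilon_1,\varepsilon_2,\varepsilon_3$. Define
\[
h=\frac{\delta}{\xi_1\xi_2\xi_3}\,\pi_0+\xi_3\pi_1+\xi_1\pi_2+\xi_2\pi_3 .
\]
This is a hermitian unit, and it acts by a scalar on each eigenspace of
$V$. Its determinant on $\rho_\chi$ is the product of the four scalars,
namely $\chi(\delta)$. If $\supp(\chi)=\{i\}$, the scalar on $\pi_0$ is
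$\chi(\omega_i)^{-1}$, that on $\pi_{i+1}$ is $\chi(\delta\omega_i)$, and the
other two are 1. This gives the required determinants on $\rho_\chi^\pm$.
If $\chi=1$, all four scalars are 1.

\smallskip
\noindent{\bf Step 5:} We find $B_p$ when $p\nmid a$.
\smallskip

Now $\Z_p[G]$ is the product of the rings $R\rtimes V$, where
$R=\Z_p\otimes\Z[\chi]$, and we may work in one factor at a time. For
$\chi=1$, the matrix $\cL$ is integral by (T1), and we take the identity
matrix.

Let $\chi\neq1$ and let $\cO=R^V$. Since $R$ is unramified over $\Z_p$, it is
free over $\cO$ and its trace form is unimodular. If $|\supp(\chi)|\geq2$,
then $R\rtimes V=\End_\cO(R)$. If $\supp(\chi)=\{i\}$, then
$R\rtimes V=\End_\cO(R)[t_i]$. Via $\rho_\chi^\pm$, this is the ring of pairs
$(h_+,h_-)$ in $\End_\cO(R)$ with $h_+\equiv h_-\pmod2$.

Let $Q$ be the Gram matrix of the trace form in some basis. For a unit
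$w=\bar w$ of $\cO$, the element
\[
h(w)=Q^{-1}\diag(w\det Q,1,\dots,1)
\]
is a hermitian unit of $\End_\cO(R)$ with determinant $w$.

\smallskip
\noindent{\bf Case 1:} $p=2$ and $\supp(\chi)=\{i\}$.
\smallskip

Since $f_i\equiv1\pmod2$, this component of $T\otimes\Z_2$ vanishes, and
$\cL$ is integral. By (\ref{delta}) and (\ref{omega}), the two elements
$d_\pm=d_{\rho_\chi^\pm}$ are units of $\cO$ and are congruent modulo 2.
Therefore $h=(h(d_+),h(d_-))$ is a hermitian unit of $R\rtimes V$. We take
$B_p^{-1}=\diag(1,\dots,1,h)$.

\smallskip
\noindent{\bf Case 2:} $p$ is odd or $|\supp(\chi)|\geq2$.
\smallskip

The ring $R\rtimes V$ is now a product of copies of $\End_\cO(R)$, one for
each $\rho$ attached to $\chi$. Fix such a $\rho$. Then $\cL'$ is a hermitian
form on the lattice $R^{n-1}$ with values in $\cO\otimes\Q$, and the
integral hermitian matrices are exactly the forms with values in $\cO$.

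Over each indecomposable conjugation invariant factor of $\cO$, take a
Jordan splitting of this form. (If conjugation interchanges two local
factors, use the Smith normal form.) It exhibits $\cL'$ as an orthogonal
sum of an integral form and of unimodular forms scaled by negative powers
of $p$. Replace the integral summand by a unimodular form. We obtain a
hermitian $B'$ such that $B'-\cL'$ and $B'^{-1}$ are integral.

By (\ref{present}), the component of $T\otimes\Z_p$ at $\rho$ is the cokernel
of $B'^{-1}$ on $\End_\cO(R)^{n-1}$. It is therefore obtained from the
cokernel of $B'^{-1}$ on $R^{n-1}$ by tensoring over $\cO$ with a free
$R$-module of rank one. So its order ideal over $R$ is generated by
$\det_\rho B'^{-1}$. By (T1) and (T3), this ideal is generated by $m(\chi)$
if $\rho$ is $\rho_\chi$ or $\rho_\chi^-$, and is the unit ideal if
$\rho=\rho_\chi^+$. In each case (\ref{delta}) shows that
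$w=d_\rho\det_\rho B'$ is a unit of $\cO$. We take $B_p=B'\oplus h(w)^{-1}$.

\smallskip

We have now found $B_p$ for every prime $p$. Lemma \ref{global} provides
the matrix $B$ required by Lemma \ref{surgery}, and so $G$ acts on a
homology sphere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that a group as in the theorem acts on a homology sphere. If its
center has odd order, then every involution has an axis by Lemma
\ref{smith}(d). So Proposition \ref{structure} applies under either
hypothesis, and Lemma \ref{torsion} gives admissibility. Conversely, the
finite subgroups of $\SO(4)$ act on $S^3$, and the remaining groups act by
Proposition \ref{exist}.
\end{proof}

\section{Proofs of Theorems \ref{arith} and \ref{graphs}}

When $a,b,c$ are distinct odd primes, admissibility becomes a system of
congruences between units. For $p\in\{a,b,c\}$, let $\zeta_p=e^{2\pi i/p}$,
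$\eta_p=\zeta_p+\zeta_p^{-1}$ and $y_p=\eta_p-2$. For $S\subseteq\{a,b,c\}$,
let $\cO_S=\Z[\eta_p:p\in S]$. We write $ab$ for $\{a,b\}$, and so on. If
$p\notin S$, then $\cO_{S\cup p}/(y_p)=\cO_S/(p)$.

A family of elements $w_S\in\cO_S$ is {\it compatible} if
$w_{S\cup p}\equiv w_S\pmod{y_p}$ whenever $p\notin S$. It is
{\it normalized} if $w_\emptyset=0$, each $w_p$ is a unit times $y_p$, and
$w_S$ is a unit for $|S|\geq2$. For two elements of $\cO_S/(p)$, we write
$w\sim w'$ if both are invertible and $w/w'$ has odd order.

\begin{lemma}
\label{family}
The following are equivalent.
\begin{enumerate}
\item The triple $(a,b,c)$ is admissible.
\item There is a compatible normalized family.
\item There is a normalized family with $w_{S\cup p}\sim w_S$ in $\cO_S/(p)$
whenever $S\neq\emptyset$ and $p\notin S$.
\end{enumerate}
\end{lemma}

\begin{proof}
The inversion invariant subring of $\Z[\Z/p]$ is the fiber product of $\Z$
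and $\Z[\eta_p]$ over $\Z/p$. The ring $\Z[C]^\Sigma$ is the tensor product
of three such rings. Thus evaluation at characters identifies it with the
ring of compatible families, as one checks one prime at a time. A
generator of $I^2$ gives a normalized family.

Conversely, let $u\in\Z[C]^\Sigma$ be normalized, and let $g$ generate $C$.
Inversion fixes $u$ and acts by $-1$ on $I/I^2\cong C$. So $u=(g-1)^2w$ for
some $w\in\Z[C]$. Every non-trivial character takes $w$ to a unit. Hence
$w$ is a unit modulo the annihilator of $I$, and $u$ generates $I^2$. So
(1) and (2) are equivalent, and (2) clearly implies (3).

Assume (3). The element $\Delta=\prod_{v\in V}v(g-g^{-1})$ is fixed by
$\Sigma$ and generates $I^4$. So it gives a compatible family in which
$\Delta_p$ is a unit times $y_p^2$ and $\Delta_S$ is a unit for $|S|\geq2$.
Let $n$ be an odd common multiple of the orders of the ratios in (3).
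Then $u_\emptyset=0$ and $u_S=w_S^{\,n}\Delta_S^{(1-n)/2}$ define a compatible
normalized family.
\end{proof}

\begin{proof}[Proof of Theorem \ref{arith}]
By Theorem \ref{main}, we must decide when $(a,b,c)$ is admissible. We
shall use the following observation. Let $p\neq r$ be in $\{a,b,c\}$. Then
$y_r=(\xi-\xi^{-1})^2$, where $\xi$ is the $r$th root of unity with
$\xi^2=\zeta_r$. So $y_r$ is a square in a residue field of $\cO_r$ over $p$
exactly when that field contains the $r$th roots of unity. Thus:

\smallskip
\noindent $(\ddagger)$ In every residue field of $\cO_r$ over $p$, the element
$y_r$ and its conjugates are squares if $p$ has odd order modulo $r$, and
are non-squares otherwise.
\smallskip

First suppose that $(u_S)$ is a compatible normalized family. Let
$n_S\in\Z$ be the norm of $u_S$. Then $n_p=\epsilon_pp$ with
$\epsilon_p=\pm1$, and $n_S=\pm1$ for $|S|\geq2$. Since $p$ is totally
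ramified in $\Q(\eta_p)$, compatibility gives
\begin{equation}
\label{norms}
n_{S\cup p}\equiv n_S^{(p-1)/2}\pmod p .
\end{equation}

If $b\equiv3\pmod4$, then
$\epsilon_a\left(\frac ab\right)=n_{ab}=\epsilon_b\left(\frac ba\right)$. By
quadratic reciprocity, $\epsilon_a\epsilon_b=-1$. The same holds for the
other two pairs, which is impossible. This proves (1).

Now let $b\equiv5\pmod8$. From (\ref{norms}) at the prime $b$ we get
$n_{ab}=\left(\frac ab\right)$, $n_{bc}=\left(\frac cb\right)$ and
$n_{abc}=1$. From (\ref{norms}) at $a$ and $c$ we get
$n_{abc}=n_{bc}=n_{ab}$. So $a$ and $c$ are squares modulo $b$.

Hence the order of $p\in\{a,c\}$ modulo $b$ is odd or twice an odd number.
Put $\kappa_p=1$ in the first case and $\kappa_p=-1$ in the second. Then
$ac$ is a fourth power modulo $b$ if and only if $\kappa_a=\kappa_c$. In
either case, the residue fields of $\cO_b$ over $p$ have odd degree.

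The primes $a$ and $c$ split in $K=\Q(\sqrt b)\subseteq\Q(\eta_b)$. Consider
the quadratic residue symbols at the four primes of $K$ above them. Each
takes the value $-1$ on $-1$. The fundamental unit of $K$ has norm $-1$,
since $b$ is a prime congruent to 1 modulo 4. So a unit of norm 1 is
$\pm$ a square, and its four symbols agree. A unit of norm $-1$ has
different symbols at the two primes over $a$.

For $b\in S$, let $U_S$ be the norm of $u_S$ down to $K$. Compatibility gives
\[
U_{abc}\equiv U_{bc}^{(a-1)/2},\quad U_{ab}\equiv U_b^{(a-1)/2}\pmod a,
\]
\[
U_{abc}\equiv U_{ab}^{(c-1)/2},\quad U_{bc}\equiv U_b^{(c-1)/2}\pmod c .
\]
The exponents are odd, and $U_{ab}$, $U_{bc}$, $U_{abc}$ are units of norm 1.
It follows that the four symbols of $U_b$ agree.

Write $U_b=\theta y$, where $\theta$ is a unit and $y$ is the norm of $y_b$ to
$K$. The element $y$ is a product of $(b-1)/4$ conjugates of $y_b$, and
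this number is odd. So by $(\ddagger)$, its symbol at either prime over $p$
is $\kappa_p$. Then $\theta$ has the same symbol at both primes over $a$.
Hence it has norm 1, and its four symbols agree. Therefore
$\kappa_a=\kappa_c$, which proves the first half of (2).

For the converse, suppose that $a$ and $c$ are squares modulo $b$, that
$\kappa_a=\kappa_c=\kappa$, and that $b$ is inert in $\Q(\eta_a)$ and
$\Q(\eta_c)$. We construct a family as in Lemma \ref{family}(3). Put
\[
w_\emptyset=0,\quad w_a=\Big(\frac ca\Big)y_a,\quad w_b=\kappa y_b,\quad
w_c=\Big(\frac ac\Big)y_c,\quad w_{ac}=w_{abc}=1 .
\]
Let $p\in\{a,c\}$ and $r\neq p$. The residue fields of $\cO_r$ over $p$ have
odd degree, so their orders are congruent to 3 modulo 4. In such a field
every non-zero square has odd order, and $-1$ is not a square. Thus by
$(\ddagger)$, $w_r\sim1$ modulo $p$.

The ring $\cO_a/(b)$ is a field of odd degree over $\Z/b$. So the Sylow
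2-subgroup of its multiplicative group has order 4. Since
$\left(\frac ba\right)=1$, the order of $b$ modulo $a$ is odd. Hence $w_a$ is
a square in this field by $(\ddagger)$, and $w_a\sim\pm1$ modulo $b$.
Similarly $w_c\sim\pm1$ modulo $b$.

Choose an integer $e$ with $e^2\equiv-1\pmod b$, and let
\[
\beta=\left(\frac{\zeta_b^e-\zeta_b^{-e}}{\zeta_b-\zeta_b^{-1}}\right)^2 .
\]
This is the square of a unit of $\cO_b$, so $\beta\sim1$ modulo $a$ and
modulo $c$. Also $\beta\equiv-1\pmod{y_b}$. Choose $w_{ab}$ and $w_{bc}$ in
$\{1,\beta\}$ so that $w_{ab}\sim w_a$ and $w_{bc}\sim w_c$ modulo $y_b$.

The only other condition at $b$ is $w_{abc}\sim w_{ac}$, which is trivial.
In every condition at $a$ or $c$, both sides are $\sim1$. So the triple is
admissible by Lemma \ref{family}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{graphs}]
By Theorem \ref{main}, the group $G=G(a_1,a_2,a_3)$ acts on a homology
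sphere $M$. We use the graph constructed for free actions in
\cite[Prop.~2]{FT}. Let $\gamma$ have vertex set $G\times\{0,1,2\}$, with each
vertex of $G\times\{0\}$ joined to each vertex of $G\times\{1,2\}$. This
complete bipartite graph is 3-connected, and $G$ acts freely on it by
left multiplication. The points of $M$ with trivial stabilizer form a
connected open set. By general position in its quotient, $\gamma$ embeds
equivariantly in this set.

Number the orbits of edges, and let $\Gamma$ be obtained by inserting $l$
vertices in every edge of the $l$th orbit. An automorphism of $\Gamma$
preserves $G\times\{0\}$ and preserves each orbit of edges of $\gamma$. After
composing it with an element of $G$, we may assume that it fixes a vertex
of $G\times\{0\}$. The edges at any one vertex of $\gamma$ lie in distinct
orbits, so by connectedness the automorphism is now trivial. Hence the
automorphism group of $\Gamma$ is $G$, and
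$\TSG(\Gamma,M)=\TSG_+(\Gamma,M)\cong G$.

Finally, let $\Lambda\subset S^3$ be a subdivision of a 3-connected graph
$\Lambda_0$. Then $\TSG_+(\Lambda,S^3)$ embeds in $\TSG_+(\Lambda_0,S^3)$, which
embeds in $\SO(4)$ by \cite{FNPT,DL}. Since $G$ has no faithful real
representation of dimension 4, it is not isomorphic to
$\TSG_+(\Lambda,S^3)$.
\end{proof}

\begin{thebibliography}{FNPT}

\bibitem[BM]{BM} A. Bak and M. Morimoto, {\it Equivariant surgery with
middle dimensional singular sets, I}, Forum Math. {\bf 8} (1996), 267--302.

\bibitem[Bo]{Bo} A. Borel, {\it Seminar on Transformation Groups}, Ann. of
Math. Studies {\bf 46}, Princeton University Press, 1960.

\bibitem[CL]{CL} D. Cooper and D. D. Long, {\it Free actions of finite groups
on rational homology 3-spheres}, Topology Appl. {\bf 101} (2000), 143--148.

\bibitem[DL]{DL} J. Dinkelbach and B. Leeb, {\it Equivariant Ricci flow with
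surgery and applications to finite group actions on geometric 3-manifolds},
Geom. Topol. {\bf 13} (2009), 1129--1173.

\bibitem[FNPT]{FNPT} E. Flapan, R. Naimi, J. Pommersheim, and H. Tamvakis,
{\it Topological symmetry groups of graphs embedded in the 3-sphere},
Comment. Math. Helv. {\bf 80} (2005), 317--354.

\bibitem[FT]{FT} E. Flapan and H. Tamvakis, {\it Topological symmetry groups
of graphs in 3-manifolds}, Proc. Amer. Math. Soc. {\bf 141} (2013),
1423--1436; arXiv:1108.2880.

\bibitem[FM]{FM} M. L. Frisch Sbarra and M. Mecchia, {\it The 2-rank of finite
groups acting on hyperelliptic 3-manifolds}, arXiv:2312.13251.

\bibitem[Ma]{Ma} I. Madsen, {\it Reidemeister torsion, surgery invariants and
spherical space forms}, Proc. London Math. Soc. {\bf 46} (1983), 193--240.

\bibitem[MZ1]{MZ1} M. Mecchia and B. Zimmermann, {\it On finite groups acting
on $\Z_2$-homology 3-spheres}, Math. Z. {\bf 248} (2004), 675--693.

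\bibitem[MZ2]{MZ2} M. Mecchia and B. Zimmermann, {\it On finite simple groups
acting on integer and mod 2 homology 3-spheres}, J. Algebra {\bf 298} (2006),
460--467.

\bibitem[Mg]{Mg} R. J. Milgram, {\it Evaluating the Swan finiteness
obstruction for periodic groups}, Lecture Notes in Math. {\bf 1126},
Springer, 1985, 127--158.

\bibitem[Mi1]{Mi1} J. Milnor, {\it Groups which act on $S^n$ without fixed
points}, Amer. J. Math. {\bf 79} (1957), 623--630.

\bibitem[Mi2]{Mi2} J. Milnor, {\it A duality theorem for Reidemeister
torsion}, Ann. of Math. {\bf 76} (1962), 137--147.

\bibitem[Mi3]{Mi3} J. Milnor, {\it Whitehead torsion}, Bull. Amer. Math. Soc.
{\bf 72} (1966), 358--426.

\bibitem[OM]{OM} O. T. O'Meara, {\it Introduction to Quadratic Forms},
Springer, 1963.

\bibitem[PR]{PR} V. Platonov and A. Rapinchuk, {\it Algebraic Groups and
Number Theory}, Academic Press, 1994.

\bibitem[Re]{Re} M. Reni, {\it On finite groups acting on homology
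3-spheres}, J. London Math. Soc. {\bf 63} (2001), 226--246.

\bibitem[Sc]{Sc} W. Scharlau, {\it Quadratic and Hermitian Forms}, Springer,
1985.

\bibitem[Si]{Si} J. Simon, {\it Topological chirality of certain molecules},
Topology {\bf 25} (1986), 229--235.

\bibitem[Wa]{Wa} C. T. C. Wall, {\it Classification of Hermitian forms, VI:
Group rings}, Ann. of Math. {\bf 103} (1976), 1--80.

\bibitem[Z1]{Z1} B. Zimmermann, {\it On finite simple groups acting on
homology 3-spheres}, Topology Appl. {\bf 125} (2002), 199--202.

\bibitem[Z2]{Z2} B. Zimmermann, {\it On the classification of finite groups
acting on homology 3-spheres}, Pacific J. Math. {\bf 217} (2004), 387--395.

\bibitem[Z3]{Z3} B. Zimmermann, {\it On finite simple groups acting on
homology spheres with small fixed point sets}, arXiv:1405.7220.

\end{thebibliography}

\end{document}
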